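\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\Gv}{\mathcal G^2}
\newcommand{\Oi}{O(t^\infty)}
\newcommand{\one}{\mathbf 1_{+}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ein}{Ein}
\DeclareMathOperator{\Scal}{Scal}

\begin{document}

\title[Dust shells in general relativity]
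{Local existence and uniqueness of relativistic dust shells without symmetry for Gevrey class 2 data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy problem for the Einstein equations with a timelike thin shell of dust, that is, for two vacuum spacetimes joined by Israel's junction conditions. No symmetry or smallness is assumed. We first prove that initial data of Gevrey class 2 have a local development in the same class if and only if they are formally compatible, and that this development is unique up to diffeomorphism. We then construct compatible data with arbitrarily prescribed shell metric, surface density and velocity on any closed orientable surface. The index 2 corresponds to the growth rate of the Jeans instability of a pressureless sheet. To reach it, we extend the motion of the shell to a neighborhood by a geodesic equation averaged over the two sides, which removes all trace estimates from the proof.
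\end{abstract}

\maketitle

\section{Introduction}

A thin shell of dust in general relativity is a timelike hypersurface $\Sigma$ which separates two vacuum spacetimes and carries matter with surface density $\sigma$, velocity $u$ and no pressure. Let $n$ be the unit normal pointing from the side $-$ to the side $+$, and let $h^\pm$ and $K^\pm$ be the first and second fundamental forms, with $K(a,b)=g(\nabla_an,b)$. We write $[f]=f^+-f^-$ and $\overline K=\frac12(K^++K^-)$. The equations, due to Israel \cite{Is}, are
\begin{gather}
\Ric(g)=0\quad\text{on each side of }\Sigma,\label{vac}\\
[h]=0,\qquad h(u,u)=-1,\qquad [K]=-8\pi\sigma\bigl(u^\flat\otimes u^\flat+\tfrac12h\bigr).\label{jun}
\end{gather}
The Einstein tensor on each side satisfies the Gauss--Codazzi equations
\begin{equation}\label{GC}
\begin{split}
2\Ein(n,n)&=(\tr K)^2-|K|^2-\Scal(h),\\
\Ein(n,\cdot)|_{T\Sigma}&=\dive_h\bigl(K-(\tr K)h\bigr).
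\end{split}
\end{equation}
Since \eqref{jun} gives $[K-(\tr K)h]=-8\pi\sigma u^\flat\otimes u^\flat$, it implies
\begin{equation}\label{jumpE}
[\Ein(n,n)]=8\pi\sigma\overline K(u,u),\qquad
[\Ein(n,\cdot)]|_{T\Sigma}=-8\pi\dive_h(\sigma u^\flat\otimes u^\flat).
\end{equation}
Thus, with $D$ the connection of $h$, one obtains the equations of motion
\begin{equation}\label{mot}
\dive_h(\sigma u)=0,\qquad D_uu=0,\qquad \overline K(u,u)=0
\end{equation}
wherever $\sigma\ne0$. We impose \eqref{mot} on all of $\Sigma$, and we denote by $(IS)$ the system \eqref{vac}, \eqref{jun}, \eqref{mot}.

This is one of the basic models of gravitational collapse. Its meaning as a distributional solution of the Einstein equations is explained in \cite{GT}, and its Hamiltonian structure in \cite{KC}. In spherical symmetry it reduces to an ordinary differential equation, which Israel solved. Smith \cite{Sm} recently proved that such shells form at shell crossings of spherically symmetric dust clouds. Non-spherical motions of shells have been studied at the linear level, mainly for shells with pressure, and strong instabilities were found \cite{BS,PSP,YBP}.

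Without symmetry, local existence is known for neighboring problems. Choquet-Bruhat and Friedrich \cite{CF} treated compact bodies of dust. Andersson, Oliynyk and Schmidt \cite{AOS} treated elastic bodies, using the transmission theory of \cite{AO}. In these works the curvature is bounded. Luk and Rodnianski \cite{LR} constructed \emph{null} dust shells, which lie on characteristic hypersurfaces. For Israel's timelike shell the curvature is a measure carried by a non-characteristic free boundary. To our knowledge, no existence or uniqueness theorem for the Cauchy problem for $(IS)$ has been proved without symmetry.

There are two difficulties. First, the gravitational force on the shell depends on one derivative of its position, and there is no pressure or tension to control this derivative. In Newtonian gravity, compressions of a pressureless sheet with wave number $k$ grow like $\exp(t\sqrt{2\pi\sigma|k|})$, see \cite{To}. The natural class of data is therefore the Gevrey class 2. Second, the force is the trace on $\Sigma$ of the gradient of a solution of a wave equation with a source on $\Sigma$. This is a problem of Neumann type, and its traces suffer a further loss of derivatives.

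The aim of this paper is to solve the Cauchy problem for $(IS)$ in the Gevrey class 2. We denote this class by $\Gv$. It is defined by the local bounds $|\p^\alpha f|\le C^{|\alpha|+1}|\alpha|!^2$. Let $S$ be a closed orientable analytic surface. As the vacuum problem away from the shell is classical \cite{CB}, we work near the shell, in
\[
\cR=[0,T]\times\Omega,\qquad \Omega=S\times[-\ell,\ell],\qquad \Sigma=\{z=0\},
\]
with coordinates $(t,y,z)$. We let $\cR^\pm$ and $\Omega^\pm$ be the parts where $\pm z\ge0$. We identify $\Omega$ with $\{t=0\}$ and $S$ with $\{t=z=0\}$. A field is \emph{piecewise} smooth, or $\Gv$, if it has this regularity up to the boundary on each of $\cR^\pm$.

A \emph{configuration} consists of a piecewise smooth Lorentzian metric $g$, for which $\p_t$ is timelike and the slices $\{t=\text{const}\}$ are spacelike, and a smooth function $\sigma$ on $\Sigma$. We set $u=\p_t|_\Sigma$. Any spacetime with a dust shell takes this form near a spacelike slice, as one sees by flowing on each side along a timelike extension of $u$. The \emph{initial data} of a configuration are
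\[
\cD=(g_0^\pm,k_0^\pm,v^\pm,\sigma_0).
\]
Here $g_0^\pm,k_0^\pm$ are the fundamental forms of $\Omega^\pm$, the field $v^\pm$ is the orthogonal projection of $u|_S$ on $T\Omega^\pm$, and $\sigma_0=\sigma|_S$.

\begin{Def}
A \emph{development} of $\cD$ is a configuration, for some $T,\ell>0$, which induces $\cD$ and solves $(IS)$. A \emph{formal development} is one which induces $\cD$ and solves $(IS)$ to infinite order at $t=0$. The data are \emph{compatible} if they have a formal development.
\end{Def}

Compatibility consists of the vacuum constraints on $\Omega^\pm$ and of the usual corner conditions on the Taylor series of the data along $S$. It involves no estimate. Our first result is the following.

\begin{thm}\label{th1}
Let $\cD$ be initial data of class $\Gv$.
\begin{enumerate}
\item The data have a piecewise $\Gv$ development if and only if they are compatible.
\item If $(g_1,\sigma_1)$ and $(g_2,\sigma_2)$ are two such developments, then near $S$ one has $\sigma_1=\sigma_2$ and $g_1=\Psi^*g_2$. Here $\Psi$ is a $\Gv$ diffeomorphism on each side which fixes $\Omega$ and $\Sigma$ pointwise.
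\end{enumerate}
\end{thm}

The second result shows that compatibility does not restrict the initial state of the shell itself.

\begin{thm}\label{th2}
Let the following objects be given on $S$, all of class $\Gv$: a Riemannian metric $\gamma_0$, a symmetric $2$-tensor $\gamma_1$, a one-form $\beta$, a function $\sigma_0$, and a symmetric $2$-tensor $\kappa$ on $T\Sigma|_S$ with $\kappa(\p_t,\p_t)=0$. Then there are compatible $\Gv$ data whose development satisfies, on $S$,
\[
h|_{TS}=\gamma_0,\quad \p_th|_{TS}=\gamma_1,\quad u^\flat|_{TS}=\beta,\quad \sigma=\sigma_0,\quad \overline K=\kappa .
\]
\end{thm}

\begin{rmk}
The shell may have any genus and may rotate. No sign condition is imposed on $\sigma_0$. Since $\Gv$ contains cut-off functions, the matter may occupy only part of $S$, as for a disc whose density vanishes to infinite order at the rim.
\end{rmk}

\begin{rmk}
The Newtonian growth rate suggests that Theorem \ref{th1} fails in every larger Gevrey class. We do not prove this. Also, the data in Theorem \ref{th2} are constructed on a collar of $S$ only.
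\end{rmk}

\begin{rmk}
In wave coordinates the dust follows the geodesics of the mean of the two one-sided connections. We impose this equation in all of $\cR$, taking the mean between the points $z$ and $-z$. It then defines the map which straightens the shell, and no trace has to be estimated. The wave equation is kept in divergence form, so that its energy estimate requires only a \emph{time} derivative of the coefficients. Finally, with a decreasing Gevrey 2 radius each integration in time recovers half a derivative. This last mechanism is known: it goes back to Leray and Ohya \cite{LO}, and Paicu and Zhang \cite{PZ} used it in energy form for the hyperbolic Prandtl equations. The reduction to unknowns which vanish to infinite order at $t=0$ is as in Majda's work on shock fronts \cite{Ma}.
\end{rmk}

The paper is organized in the following way. In Section \ref{S2} we solve a general system which couples a transmission problem to a second order equation with a loss of one derivative. In Section \ref{S3} we write $(IS)$ in wave coordinates and build an approximate solution. The two parts of Theorem \ref{th1} are proved in Sections \ref{S4} and \ref{S5}, and Theorem \ref{th2} in Section \ref{S6}. Three technical lemmas are proved in the appendices.

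Let us fix some notation. We write $f=\Oi$ if all derivatives of $f$ vanish at $t=0$, on each side. We denote by $\one$ the indicator function of $\{z>0\}$, and we set
\[
\cM f(t,y,z)=\tfrac12\bigl(f(t,y,z)+f(t,y,-z)\bigr).
\]
Note that $\cM f$ is continuous across $\Sigma$ for every piecewise smooth $f$. The differential $d$ is taken in $(t,y,z)$, on each side. The operator $\dive$ without subscript is the distributional divergence of a vector density on $\cR$. We freely use that $\Gv$ is stable under composition, inversion and the solution of ordinary differential equations \cite{RS}. We also use that $\Gv$ functions extend across a boundary \cite{Br}.

\section{Gevrey 2 solutions of a coupled system}\label{S2}

Fix an analytic embedding $\iota:S\to\R^3$. Let $Z_1,Z_2,Z_3$ be the gradients on $S$ of the components $\iota^i$, so that $\sum_iZ_i\otimes d\iota^i$ is the identity of $TS$. Put $Z_0=\p_t$ and $Z_4=\e\p_z$, where $\e\in(0,1]$ will be chosen later.

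These vector fields act on tensor densities by Lie derivative, on each side separately. For a word $I$ in the letters $0,\dots,4$ we write $Z^I$ for the corresponding composition. We call $I$ \emph{tangential} if it does not contain the letter $4$. The fields $Z_0$ and $Z_4$ commute with all the others, and for tangential $I$ the operator $Z^I$ commutes with $d$ and $\dive$. As the $Z_i$ are analytic and span the tangent space, a field is piecewise $\Gv$ if and only if $\sup|Z^If|\le CR_0^{|I|}|I|!^2$ for some $C,R_0$.

We call a function of $x\in\cR$ and $V\in\R^k$ \emph{admissible} if
\[
\cN(x,V)=\sum_\alpha c_\alpha(x)V^\alpha,\qquad \sup|Z^Ic_\alpha|\le C^{|\alpha|+1}R_0^{|I|}|I|!^2 .
\]
Admissibility is preserved by $\p_t$ and $\p_V$. By Cauchy's estimates, $\cN_0(V_0(x)+V)$ is admissible if $\cN_0$ is real analytic and $V_0$ is piecewise $\Gv$. We call a symmetric contravariant $2$-tensor density $A$ \emph{hyperbolic} if $A(dt,dt)<0$ and $A$ is positive definite on $T^*\Omega$.

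For vector-valued functions $w,\phi$, and with $U=(w,\phi,d\phi)$, consider
\begin{equation}\label{model}
\left\{
\begin{aligned}
&\dive\bigl(A(x,U)\,dw+F(x,U)\bigr)=f(x,U,dw)+b(x,U)\,\p_td\phi,\\
&\p_t^2\phi=\cM q(x,U,dw),\\
&w|_{z=\pm\ell}=0,\qquad (w,\phi)=\Oi .
\end{aligned}\right.
\end{equation}
The operator $\dive(A\,d\,\cdot)$ acts on each component of $w$. The right-hand sides are piecewise smooth, so the first equation includes the continuity across $\Sigma$ of the $z$-component of $A\,dw+F$. Either of the unknowns may be absent.

\begin{thm}\label{thmodel}
Let $A,F,f,b,q$ be admissible. Assume that $A(x,0)$ is hyperbolic and that $F(x,0)$, $f(x,0,0)$, $q(x,0,0)$ are $\Oi$. Then for small $T$ the system \eqref{model} has a continuous, piecewise $\Gv$ solution. Any two such solutions agree for small $t$.
\end{thm}

For $R\ge1$, $\lambda\ge1$ and $T\le1/\lambda$ we define
\begin{gather*}
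|f|_n(t)=\max_{|I|=n}\|Z^If(t)\|_{L^2(\Omega)},\qquad M_n(t)=R^nn!^2e^{\lambda(n+1)t},\\
\|f\|_j=\sup_{n\ge0}\ \sup_{t\le T}\ \frac{|f|_n(t)}{(n+1)^jM_n(t)}\qquad(j=0,1,2).
\end{gather*}
We write $\|f\|_0^{\rm tan}$ when only tangential words are used. We always take $R\ge2R_0$, where $R_0$ is large enough for the finitely many fixed fields and admissible functions which occur. Constants $C$ do not depend on $\e,R,\lambda,T$. Constants $C_*$ and $\delta_*$ may depend on $\e$ and $R$, but not on $\lambda$ or $T$.

We need two lemmas, whose proofs are given in Appendix \ref{SA}.

\begin{lem}\label{calc}
\begin{enumerate}
\item One has $\|Z_if\|_2\le eR\|f\|_0$. If $f=\Oi$ and $j\le1$, then $\|f\|_j\le\lambda^{-1}\|\p_tf\|_{j+1}$.
\item If $\sup|Z^Ic|\le L(R/2)^{|I|}|I|!^2$ for all $I$, then $\|cf\|_j\le CL\|f\|_j$. The same holds for $\|\cdot\|_0^{\rm tan}$.
\item One has $\|cf\|_j\le C_*\|c\|_j\|f\|_0$, and for $|I|=n$,
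\[
\bigl\|\p_t\bigl([Z^I,c]f\bigr)(t)\bigr\|_{L^2}\le C_*\bigl(\|c\|_0+\|\p_tc\|_1\bigr)\|f\|_0\,(n+1)M_n(t).
\]
\item If $\cN$ is admissible and $\|V\|_0,\|V'\|_0\le\delta_*$, then $\|\cN(x,V)\|_0\le C_*$ and $\|\cN(x,V)-\cN(x,V')\|_0\le C_*\|V-V'\|_0$.
\end{enumerate}
For any $N\ge5$, parts {\rm(2)} and {\rm(3)} remain true if the norm of $f$ and the left-hand sides are restricted to $n\le N$.
\end{lem}

By part (2), the norm of a tensor is equivalent to the norm of its components with respect to $dt,d\iota^i,dz$ and $Z_0,\dots,Z_3,\p_z$.

\begin{lem}\label{energy}
Let $A,F,f$ be piecewise smooth, with $A$ hyperbolic and $F,f=\Oi$. Then the problem
\begin{equation}\label{lin}
\dive(A\,dw+F)=f,\qquad w|_{z=\pm\ell}=0,\qquad w=\Oi
\end{equation}
has a unique continuous, piecewise smooth solution. For $t\le1$ it satisfies
\[
\|dw(t)\|_{L^2}\le C_A\int_0^t\bigl(\|\p_tF\|_{L^2}+\|f\|_{L^2}\bigr)\,dt',
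\]
where $C_A$ depends only on the hyperbolicity constants and on $\sup(|A|+|\p_tA|)$.
\end{lem}

The main estimate is the following.

\begin{prop}\label{proplin}
Let $A_0$ be hyperbolic and piecewise $\Gv$. There is $\e>0$ such that, for every large $R$, there are $\delta_*,C_*$ with the following property. If $\lambda\ge C_*$ and $\|A-A_0\|_0+\|\p_t(A-A_0)\|_1\le\delta_*$, then the solution of \eqref{lin} satisfies
\[
\|dw\|_0\le C_*\lambda^{-1}\bigl(\|\p_tF\|_1+\|f\|_1\bigr).
\]
\end{prop}

\begin{proof}
Put $H=\|\p_tF\|_1+\|f\|_1$. Fix $N\ge5$, and restrict all norms of expressions containing $w$ to $n\le N$. Then $X=\|dw\|_0$ is finite.

\smallskip\noindent$\bullet$ \emph{Tangential derivatives.} For a tangential word $I$ of length $n\le N$,
\[
\dive\bigl(A\,dZ^Iw+[Z^I,A]\,dw+Z^IF\bigr)=Z^If .
\]
Lemma \ref{energy} and Lemma \ref{calc}(3) give
\[
\|Z^Idw(t)\|_{L^2}\le C_*(X+H)\int_0^t(n+1)M_n\,dt'\le C_*\lambda^{-1}(X+H)M_n(t).
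\]
Hence
\begin{equation}\label{tan}
\|dw\|_0^{\rm tan}\le C_*\lambda^{-1}(X+H).
\end{equation}

\smallskip\noindent$\bullet$ \emph{Normal derivatives.} Put $\widetilde F=F+(A-A_0)dw$ and $Y=A_0dw+\widetilde F$. By Lemma \ref{calc},
\begin{equation}\label{Ft}
\|\widetilde F\|_0\le\lambda^{-1}H+C_*\delta_*X,\qquad \|Y\|_0\le C\bigl(X+\|\widetilde F\|_0\bigr).
\end{equation}
Let $Y^0=dt(Y)$, $Y^i=d\iota^i(Y)$ and $Y^z=dz(Y)$, and set $W=(Z_0w,\dots,Z_3w,Y^z)$. Since $A_0(dz,dz)>0$, one can express $dw$ linearly in terms of $W$ and $\widetilde F$, with fixed piecewise $\Gv$ coefficients. Lemma \ref{calc}(2) therefore gives
\begin{equation}\label{XW}
X\le C\bigl(\|W\|_0+\|\widetilde F\|_0\bigr),\qquad
\|W\|_0^{\rm tan}\le C\bigl(\|dw\|_0^{\rm tan}+\|\widetilde F\|_0\bigr).
\end{equation}
If $I$ has length $n\le N$ and is not tangential, then $Z^I=\e Z^J\p_z$ with $|J|=n-1$. On each side we have
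\[
\p_zZ_iw=Z_i\p_zw\quad(i\le3),\qquad \p_zY^z=f-\sum_{i=0}^3Z_iY^i .
\]
Moreover $|f|_{n-1}(t)\le\int_0^t|f|_n\,dt'\le\lambda^{-1}HM_n(t)$. Thus
\begin{equation}\label{nor}
\|Z^IW(t)\|_{L^2}\le C\e\bigl(X+\|\widetilde F\|_0+\lambda^{-1}H\bigr)M_n(t).
\end{equation}

Combining \eqref{tan}--\eqref{nor}, we obtain
\[
X\le\bigl(C\e+C_*\delta_*+C_*\lambda^{-1}\bigr)X+C_*\lambda^{-1}H .
\]
We choose $\e$, then $\delta_*$, then $\lambda$, so that the factor in front of $X$ is at most $\frac12$. Letting $N\to\infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmodel}]
Take $\e$ from Proposition \ref{proplin} with $A_0=A(x,0)$, and fix a large $R$. Let $\cK$ be the set of continuous, piecewise smooth pairs $(w,\phi)$ which satisfy the last line of \eqref{model} and
\[
E(w,\phi):=\|dw\|_0+\|\p_t\phi\|_1+\|\p_td\phi\|_1\le\delta .
\]
By Lemma \ref{calc}(1), $\|U\|_0+\|\p_tU\|_1\le CE(w,\phi)$.

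Given $(\bar w,\bar\phi)\in\cK$, insert it in $A,F$ and in the right-hand sides of \eqref{model}. Let $(w,\phi)$ be the solution of the resulting linear problem. We use Lemma \ref{calc}(3), (4) and the formula
\begin{equation}\label{chain}
\p_t\bigl(\cN(x,\bar U)\bigr)=(\p_t\cN)(x,\bar U)+(\p_U\cN)(x,\bar U)\,\p_t\bar U .
\end{equation}
They show that Proposition \ref{proplin} applies when $\delta$ is small, and that $\|dw\|_0\le C_*/\lambda$. For $\phi$, one time integration and Lemma \ref{calc}(1) give
\begin{equation}\label{phi}
\|\p_t\phi\|_1+\|\p_td\phi\|_1\le\lambda^{-1}\bigl(\|\cM q\|_2+\|d\cM q\|_2\bigr)\le C_*\lambda^{-1}\|q\|_0 ,
\end{equation}
and $\|q\|_0\le C_*$. Hence $\cK$ is mapped into itself for large $\lambda$.

To compare two images, we use the weaker norms $\|\cdot\|_j'$ and $E'$ defined with $2R$ in place of $R$. We take $\delta$ and $1/\lambda$ small enough for both radii. Let $\eta=E'(\bar w_1-\bar w_2,\bar\phi_1-\bar\phi_2)$. The difference $w_1-w_2$ solves \eqref{lin} with coefficient $A(x,\bar U_1)$ and with
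\[
F=\bigl(A(x,\bar U_1)-A(x,\bar U_2)\bigr)dw_2+F(x,\bar U_1)-F(x,\bar U_2).
\]
The source $f$ is the difference of the two right-hand sides. Since $M_{n+1}\le eR(n+1)^2M_n$ and $(n+1)^22^{-n}$ is bounded, we have $\|\p_tdw_2\|_0'\le C_*\|dw_2\|_0$. By Lemma \ref{calc} and \eqref{chain}, it follows that $\|\p_tF\|'_1+\|f\|'_1\le C_*\eta$. Proposition \ref{proplin} and \eqref{phi} now yield
\[
E'(w_1-w_2,\phi_1-\phi_2)\le C_*\lambda^{-1}\eta .
\]
The set $\cK$ is complete for $E'$. So for large $\lambda$ and any $T\le1/\lambda$ there is a unique fixed point in $\cK$. It is piecewise $\Gv$ by the Sobolev inequality.

Finally, if a piecewise $\Gv$ field $f$ is $\Oi$, then $|f|_n\le T\sup_t|f|_{n+1}$. Hence $\|f\|_0\le C_*T$ once $R$ is large. Any two piecewise $\Gv$ solutions therefore belong to $\cK$ for large $R$ and small $T$, and they coincide.
\end{proof}

\section{The reduced system and its approximate solution}\label{S3}

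From now on $\cD$ are compatible $\Gv$ data, and we decrease $T$ and $\ell$ whenever needed. We write $\sqrt{|g|}$ and $\sqrt{|h|}$ for the volume densities. The first equation of \eqref{mot} is equivalent to
\begin{equation}\label{mass}
\sigma\sqrt{|h|}=m(y),
\end{equation}
where the density $m$ is of class $\Gv$ and is determined by $\cD$.

\subsection{Wave coordinates}
Let $\Phi:\cR\to\R^4$ and the Lorentzian matrix $G=(G_{\mu\nu})$ be continuous and piecewise smooth. Assume that $\det d\Phi$ has one sign in $\cR$, and put
\[
g=G_{\mu\nu}\,d\Phi^\mu d\Phi^\nu .
\]
Greek indices refer to the local coordinates $x^\mu=\Phi^\mu$ on each side. In particular $\p_\lambda G$ and the Christoffel symbols $\Gamma$ are analytic functions of $(G,dG,d\Phi)$. With $\Box_g$ the scalar wave operator, one has the classical formula
\begin{equation}\label{ric}
\Ric_{\mu\nu}=-\tfrac12\Box_gG_{\mu\nu}+\nabla_{(\mu}\xi_{\nu)}+\cQ_{\mu\nu},\qquad
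\xi_\nu=-G_{\nu\lambda}\Box_g\Phi^\lambda .
\end{equation}
Here $\xi_\nu=G^{\alpha\beta}(\p_\alpha G_{\beta\nu}-\frac12\p_\nu G_{\alpha\beta})$, and $\cQ$ is rational in $G$ and quadratic in $\p_\lambda G$.

Across $\Sigma$, the metric $h$ and the components $u^\mu=\p_t\Phi^\mu$ and $n^\mu$ are continuous. If $J_{\mu\nu}=[nG_{\mu\nu}]$ is the jump of the normal derivative, then $[\p_\lambda G_{\mu\nu}]=n_\lambda J_{\mu\nu}$. Therefore
\[
[K]=\tfrac12J|_{T\Sigma},\qquad [\xi_\nu]=n^\alpha J_{\alpha\nu}-\tfrac12n_\nu G^{\alpha\beta}J_{\alpha\beta}.
\]
These two jumps determine $J$, because the second one gives $J(n,\cdot)|_{T\Sigma}$ and $J(n,n)-\tr_hJ$. A direct substitution then shows that, when $h(u,u)=-1$,
\begin{equation}\label{equiv}
J_{\mu\nu}=-16\pi\sigma\bigl(u_\mu u_\nu+\tfrac12G_{\mu\nu}\bigr)
\iff \eqref{jun}\text{ holds and }[\xi]=0 .
\end{equation}

Put $\cA=\sqrt{|g|}\,g^{-1}$, so that $[\cA(dz,dG)]=\sqrt{|h|}\,J$. In all of $\cR$, define
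\[
\cP_{\mu\nu}=-16\pi m\bigl(u_\mu u_\nu+\tfrac12G_{\mu\nu}\bigr),\qquad u_\mu=G_{\mu\nu}\p_t\Phi^\nu .
\]
The reduced system is
\begin{align}
&\dive(\cA\,dG_{\mu\nu})=2\sqrt{|g|}\,\cQ_{\mu\nu}+\cP_{\mu\nu}\,\delta(z),\label{R1}\\
&\p_t^2\Phi^\mu+\cM\bigl(\Gamma^\mu_{\alpha\beta}\,\p_t\Phi^\alpha\p_t\Phi^\beta\bigr)=B^\mu .\label{R2}
\end{align}
Here $B$ is a given continuous function which vanishes on $\Sigma$. It will be chosen in Proposition \ref{approx}.

With $\sigma$ defined by \eqref{mass}, the singular part of \eqref{R1} is the left side of \eqref{equiv}. On $\Sigma$, equation \eqref{R2} says that $\nabla^+_uu+\nabla^-_uu=0$. Since $\nabla^\pm_uu=D_uu-K^\pm(u,u)n$, this is equivalent to the last two equations of \eqref{mot}.

\subsection{The approximate solution}
A system for $U_1,\dots,U_k$ is of \emph{Kovalevskaya type} in a variable $\tau$ if it has the form
\[
\p_\tau^{k_i}U_i=F_i\bigl(\tau,x,(\p_\tau^j\p_x^\alpha U_l)_{j+|\alpha|\le k_l,\ j<k_l}\bigr).
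\]
The Cauchy data of such a system determine the Taylor series at $\tau=0$ of any smooth function which solves it to infinite order there. The next lemma is proved in Appendix \ref{SB}.

\begin{lem}\label{CK}
Consider a system of Kovalevskaya type, with $x$ in a compact manifold, possibly with boundary. If the $F_i$ and the Cauchy data are of class $\Gv$, then there is a $\Gv$ function with these data which solves the system to infinite order at $\tau=0$.
\end{lem}

\begin{prop}\label{normal}
The data $\cD$ have a piecewise $\Gv$ formal development $(\mathring g,\mathring\sigma)$ with the following property. Near $S$, every formal development equals $(\mathring g,\mathring\sigma)+\Oi$ after a diffeomorphism on each side which fixes $\Omega$ and $\Sigma$ pointwise. This diffeomorphism is $\Gv$ if the formal development is.
\end{prop}

\begin{proof}
Let $(g,\sigma)$ be a formal development. Consider one side, and extend the metric across the boundary of that side. In Gaussian coordinates $(\tau,y,z)$ based on $\{t=0\}$, the metric is $-d\tau^2+g_\tau$. To infinite order along $\Omega^\pm$, it satisfies
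\begin{equation}\label{gauss}
\p_\tau^2g_\tau=-2\Ric(g_\tau)+\text{terms quadratic in }\p_\tau g_\tau .
\end{equation}
The Cauchy data are given by $g_0^\pm,k_0^\pm$.

Let $X^\pm(t,y)$ be the position of $\Sigma$ in these coordinates. By \eqref{jun} and \eqref{mot} we have $K^\pm(u,u)=\mp2\pi\sigma+\Oi$. Hence
\begin{equation}\label{side}
\nabla_{\p_tX^\pm}\p_tX^\pm=\pm\frac{2\pi m}{\sqrt{|h^\pm|}}\,n+\Oi .
\end{equation}
The right side is a function of $y$, $X^\pm$ and $dX^\pm$. The Cauchy data are $X^\pm=(0,y,0)$ and $\p_tX^\pm=(1+|v^\pm|^2)^{1/2}\p_\tau+v^\pm$.

Both systems are of Kovalevskaya type. So the Taylor series of $g_\tau$ along $\Omega^\pm$ and of $X^\pm$ along $S$ depend only on $\cD$. We apply Lemma \ref{CK} first to \eqref{gauss} and then to \eqref{side}. This gives $\Gv$ functions $\tilde g_\tau$ and $\tilde X^\pm$ with the same Taylor series.

Now put $E^\pm(t,y,z)=X^\pm(t,y)+(0,0,z)$. This is a diffeomorphism near $S$. It is the identity at $t=0$, and it equals $X^\pm$ on $\Sigma$. Thus $(E^\pm)^*(-d\tau^2+g_\tau)$ differs from $g$ by a diffeomorphism which fixes $\Omega$ and $\Sigma$, and its Taylor series along $\Omega^\pm$ depends only on $\cD$. We define $\mathring g$ by the same formula with $\tilde g_\tau$ and $\tilde X^\pm$, and we set $\mathring\sigma=m/|\mathring h^+|^{1/2}$.
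\end{proof}

\begin{prop}\label{approx}
There are continuous, piecewise $\Gv$ functions $\mathring G,\mathring\Phi,B$ with the following properties. The map $\mathring\Phi$ is an embedding on each side, $\det d\mathring\Phi$ has one sign, and $B|_\Sigma=0$. Moreover,
\[
\mathring G_{\mu\nu}d\mathring\Phi^\mu d\mathring\Phi^\nu=\mathring g+\Oi,\qquad
\Box_{\mathring g}\mathring\Phi=\Oi,\qquad [n\mathring\Phi]=\Oi ,
\]
and $(\mathring G,\mathring\Phi)$ satisfies the regular and singular parts of \eqref{R1}, and \eqref{R2}, up to $\Oi$.
\end{prop}

\begin{proof}
Let $\nu$ be the unit normal of $\iota(S)$. The equation $\Box_{\mathring g}\Phi=0$ is of Kovalevskaya type both in $z$ and in $t$. On each side, Lemma \ref{CK} gives $\Phi_1$ which solves it to infinite order at $z=0$, with
\[
\Phi_1=(t,\iota),\qquad n\Phi_1=(0,\nu)\qquad\text{on }\Sigma .
\]
It then gives $\Phi_2$ which solves it to infinite order at $t=0$ and has the same Cauchy data as $\Phi_1$ there. By uniqueness of formal solutions, $\Phi_1$ and $\Phi_2$ have the same Taylor series on $S$. Hence $[\Phi_2]$ and $[n\Phi_2]$ are $\Oi$.

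Set $\mathring\Phi=\Phi_2-\one[\Phi_2]$. On $S$ its differential is invertible, with the same orientation on both sides, and $\mathring\Phi|_S$ is injective. This gives the first claims after shrinking $\cR$.

The components $G$ of $\mathring g$ in the coframe $d\mathring\Phi$ satisfy
\begin{equation}\label{Gcont}
G^{\mu\nu}=h^{-1}(d\mathring\Phi^\mu,d\mathring\Phi^\nu)+(n\mathring\Phi^\mu)(n\mathring\Phi^\nu)\qquad\text{on }\Sigma .
\end{equation}
So $[G]=\Oi$, and we put $\mathring G=G-\one[G]$. Since $\xi=\Oi$, formulas \eqref{ric} and \eqref{equiv} give \eqref{R1} up to $\Oi$.

Let $B_0$ be the left side of \eqref{R2} for $(\mathring G,\mathring\Phi)$. It is continuous, and $B_0|_\Sigma=\Oi$ by \eqref{mot}. We take $B=B_0-B_0|_\Sigma$.
\end{proof}

\section{Local existence for the system $(IS)$}\label{S4}

\begin{proof}[Proof of Theorem \ref{th1}, part {\rm(1)}]
A development is a formal development, so compatibility is necessary. Assume now that the data are compatible.

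\smallskip\noindent$\bullet$ \emph{Solution of the reduced system.} We look for $G=\mathring G+w$ and $\Phi=\mathring\Phi+\phi$. A ring over a quantity denotes its value at $w=\phi=0$. Equation \eqref{R1} can be written as
\[
\dive Y=2\sqrt{|g|}\,\cQ-\one\p_z\cP,\qquad Y=\cA\,dG-\one\cP\,\p_z .
\]
By Proposition \ref{approx}, $j=[dz(\mathring Y)]$ is $\Oi$. We split
\begin{gather*}
Y=\cA\,dw+F+(\mathring Y-\one j\,\p_z),\\
F=(\cA-\mathring\cA)\,d\mathring G-\one(\cP-\mathring\cP-j)\,\p_z .
\end{gather*}
The last term of $Y$ has a continuous $z$-component, so its divergence is piecewise $\Gv$.

The quantities $\cA$ and $F$ are admissible functions of $(w,d\phi)$. The quantities $\sqrt{|g|}\,\cQ$ and $\Gamma$ are admissible functions of $(w,dw,d\phi)$. The term $\p_z\cP$ is affine in $\p_zw$ and $\p_z\p_t\phi$, with admissible coefficients depending on $(w,d\phi)$. Finally, \eqref{R2} becomes $\p_t^2\phi=\cM q$ with
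\[
q=\mathring\Gamma(\p_t\mathring\Phi,\p_t\mathring\Phi)-\Gamma(\p_t\Phi,\p_t\Phi)-B_0|_\Sigma .
\]
Thus the system has the form \eqref{model}. The density $\mathring\cA$ is hyperbolic, because the slices are spacelike and $\p_t$ is timelike. The source terms are $\Oi$ by Proposition \ref{approx}.

Theorem \ref{thmodel} gives a continuous, piecewise $\Gv$ solution $(G,\Phi)$ of \eqref{R1}--\eqref{R2}. Its metric is $g=\mathring g+\Oi$. We define $\sigma$ by \eqref{mass}. Then $(g,\sigma)$ is a configuration which induces $\cD$.

\smallskip\noindent$\bullet$ \emph{The equations on the shell.} By \eqref{mass} and \eqref{R2}, the equations \eqref{mot} hold. In particular $h(u,u)$ does not depend on $t$, so it equals $-1$. By \eqref{equiv}, the junction conditions \eqref{jun} hold and $[\xi]=0$.

\smallskip\noindent$\bullet$ \emph{Propagation of the gauge.} On each side, \eqref{ric} and \eqref{R1} give
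\[
\Ein_{\mu\nu}=\nabla_{(\mu}\xi_{\nu)}-\tfrac12G_{\mu\nu}\nabla^\lambda\xi_\lambda .
\]
The contracted Bianchi identity yields $\nabla^\mu\nabla_\mu\xi_\nu+\Ric_\nu{}^\mu\xi_\mu=0$. Hence $|\Box_g\xi_\nu|\le C(|\xi|+|d\xi|)$.

On $\Sigma$, \eqref{jumpE} and \eqref{mot} give $n^\mu[\Ein_{\mu\nu}]=0$. As $\xi$ is continuous, $[\p_\mu\xi_\nu]=n_\mu[n\xi_\nu]$. So $n^\mu[\Ein_{\mu\nu}]$ equals $\frac12[n\xi_\nu]$ plus a linear function of $\xi$. We conclude that
\[
[\cA(dz,d\xi)]=L\xi
\]
for a smooth matrix $L(t,y)$.

Let $\chi(z)$ be a cut-off with $\chi(0)=1$ and support in $|z|<\ell/4$. Put $F=-\one\chi L\xi\,\p_z$. Then $\dive(\cA\,d\xi+F)=f$, where $f$ is piecewise smooth and
\[
|F|\le C|\xi|,\qquad |\p_tF|+|f|\le C(|\xi|+|d\xi|).
\]
We use the energy identity \eqref{enid} on the region $|z|\le\ell-ct$, $t\le\ell/(2c)$. For large $c$ the lateral boundary is spacelike. The flux through it has the good sign, because $F=0$ there and $\p_t$ is timelike. Since $\xi=\Oi$, Gronwall's inequality gives $\xi=0$ in this region. Therefore $\Ric(g)=0$ near $S$, and $(g,\sigma)$ is a development.
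\end{proof}

\section{Geometric uniqueness}\label{S5}

\begin{proof}[Proof of Theorem \ref{th1}, part {\rm(2)}]
By Proposition \ref{normal}, we may assume that $g_i=\mathring g+\Oi$ for $i=1,2$. We shall put both metrics in the gauge of Section \ref{S3}, with the same function $B$.

\smallskip\noindent$\bullet$ \emph{Wave coordinates.} Let $\cA_i=\sqrt{|g_i|}\,g_i^{-1}$. Both $\Box_{g_i}\mathring\Phi$ and $j=[\cA_i(dz,d\mathring\Phi)]$ are $\Oi$. By Theorem \ref{thmodel} we can solve
\[
\dive(\cA_i\,dw+\one j\,\p_z)=-\sqrt{|g_i|}\,\Box_{g_i}\mathring\Phi ,
\]
where the right side is computed on each side. Then $x_i=\mathring\Phi+w$ is continuous and piecewise $\Gv$, and
\[
\Box_{g_i}x_i=0,\qquad [nx_i]=0,\qquad x_i=\mathring\Phi+\Oi .
\]
The components $G_i$ of $g_i$ in these coordinates are continuous, as in \eqref{Gcont}. By \eqref{ric} and \eqref{equiv}, the pair $(G_i,x_i)$ solves \eqref{R1}. By \eqref{mot}, it solves \eqref{R2} on $\Sigma$.

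\smallskip\noindent$\bullet$ \emph{Reparametrization.} Regard the Christoffel symbols $\Gamma_i^\pm$ as functions on $x_i(\cR^\pm)\subset\R^4$, and extend them to $\Gv$ functions on neighborhoods of these sets. For each $y$ and $z\ge0$, consider the ordinary differential equations
\[
\p_t^2\Phi^\pm=-\tfrac12\sum_{s=\pm}\Gamma_i^s(\Phi^s)(\p_t\Phi^s,\p_t\Phi^s)+B(t,y,\pm z).
\]
We give $\Phi^\pm$ the Cauchy data of $\mathring\Phi(\cdot,y,\pm z)$, and we set $\Phi_i(t,y,\pm z)=\Phi^\pm$.

The function $\Phi_i$ is piecewise $\Gv$. It equals $\mathring\Phi+\Oi$, because $\mathring\Phi$ solves the same equations up to $\Oi$. For $z=0$, uniqueness for ordinary differential equations gives $\Phi^+=\Phi^-=x_i|_\Sigma$.

Thus $\Psi_i=x_i^{-1}\circ\Phi_i$ is a $\Gv$ diffeomorphism near $S$ on each side. It fixes $\Omega$ and $\Sigma$ pointwise, so it preserves the quadrants $\{t\ge0,\ \pm z\ge0\}$. The pair $(G_i\circ\Psi_i,\Phi_i)$ describes the metric $\Psi_i^*g_i$, and it solves \eqref{R1}--\eqref{R2} on a smaller set $\cR$. The two pairs differ by $\Oi$.

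\smallskip\noindent$\bullet$ \emph{Conclusion.} Near the image of $\{t=0,\ \ell/2\le|z|\le\ell\}$, the matrices $G_i\circ x_i^{-1}$ solve the same quasilinear wave system with the same Cauchy data. They agree there by the classical local uniqueness theorem \cite{CB}. The ordinary differential equations above then show that the two pairs agree for $\ell/2\le|z|\le\ell$ and small $t$.

We now repeat the first step of Section \ref{S4}, with the first pair as background. The difference of the two pairs solves a system \eqref{model}, including the condition at $z=\pm\ell$, and zero is another solution. By Theorem \ref{thmodel} the difference vanishes for small $t$. Hence $\Psi_1^*g_1=\Psi_2^*g_2$ near $S$, and $\sigma_1=\sigma_2$ by \eqref{mass}.
\end{proof}

\section{Construction of compatible data}\label{S6}

\begin{proof}[Proof of Theorem \ref{th2}]
We first construct a Taylor series along $S$. We then solve the constraints exactly without changing this series.

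\smallskip\noindent$\bullet$ \emph{The formal shell.} Extend $\gamma_0,\gamma_1,\beta,\kappa$ independently of $t$, and put $\theta=dt-\beta$. We look for
\begin{gather*}
h=-\theta\otimes\theta+\gamma,\qquad \gamma=e^{2\psi}(\gamma_0+\beta\otimes\beta+t\gamma_1),\\
\overline K=\kappa+a\gamma+\omega\otimes\theta+\theta\otimes\omega .
\end{gather*}
Here $\psi,a$ are functions and $\omega$ is a time-dependent one-form on $S$, with $\psi=\p_t\psi=a=\omega=0$ at $t=0$.

The field $u=\p_t$ is a unit vector field with $u^\flat=-\theta$ and $\mathcal L_uu^\flat=0$, so it is geodesic. Also $\overline K(u,u)=0$. Define $\sigma$ by \eqref{mass}, with $\sigma|_S=\sigma_0$. Define $[K]$ by \eqref{jun}, and put $K^\pm=\overline K\pm\frac12[K]$. Then \eqref{mot} holds, and $h,\p_th,u^\flat,\sigma,\overline K$ have the required values on $S$.

By \eqref{jumpE}, the right sides of \eqref{GC} take the same values for $K^+$ and $K^-$. Since $(\tr[K])^2-|[K]|^2=-32\pi^2\sigma^2$, they vanish if and only if
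\begin{equation}\label{GCbar}
\Scal(h)=(\tr\overline K)^2-|\overline K|^2-8\pi^2\sigma^2,\qquad
\dive_h\bigl(\overline K-(\tr\overline K)h\bigr)=0 .
\end{equation}

Let us check that \eqref{GCbar} is of Kovalevskaya type in $t$, of order two in $\psi$ and order one in $(a,\omega)$. We have $|\beta|_\gamma<1$ for small $t$, and $\operatorname{grad}_ht=-u+\beta^\sharp$. The principal part of the linearization of $\Scal$ is $\dive\dive\dot h-\Box\tr\dot h$. Taking $\dot h=2\dot\psi\gamma$, we find that the coefficient of $\p_t^2\psi$ in $\Scal(h)$ is $4-2|\beta|_\gamma^2>0$. In the second equation, $(\p_ta,\p_t\omega)$ enters through the linear map
\[
(a,\omega)\longmapsto-(\omega+a\beta)+\bigl(\langle\omega,\beta\rangle_\gamma-2a\bigr)\theta .
\]
An element of its kernel satisfies $\omega=-a\beta$ and $(2+|\beta|_\gamma^2)a=0$. So the map is invertible. Lemma \ref{CK} thus gives $h$ and $\overline K$ of class $\Gv$ which solve \eqref{GCbar} up to $\Oi$.

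On each side we now look for $g=dz^2+h_z$, with $h_z=h$ and $\p_zh_z=2K^\pm$ at $z=0$. The vanishing of the components of $\Ric(g)$ tangent to $\{z=\text{const}\}$ is a system of Kovalevskaya type in $z$. We solve it to infinite order at $z=0$ by Lemma \ref{CK}. The Bianchi identity then gives a linear homogeneous system of Kovalevskaya type for $\Ein(\p_z,\cdot)$. Its data are $\Oi$ by \eqref{GC}. Hence $\Ric(g)$ vanishes to infinite order on $S$.

\smallskip\noindent$\bullet$ \emph{Correction of the constraints.} It suffices to treat $\Omega^+$. The induced metric has the form $dz^2+q_z$. Let $k$ be the second fundamental form, and let $p$ be the contravariant form of $k-(\tr k)(dz^2+q_z)$. The vacuum constraints
\begin{equation}\label{constr}
\Scal=|p|^2-\tfrac12(\tr p)^2,\qquad \dive p=0
\end{equation}
hold to infinite order at $z=0$. Following the idea of treating the constraints as evolution equations \cite{Ba,Ra}, we replace these data by
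\begin{gather*}
g_0^+=e^{-2\varphi}dz^2+e^{2\varphi}q_z,\\
p^+=p+(\p_zQ-\dive_SP)\,\p_z\otimes\p_z+\p_zP\otimes\p_z+\p_z\otimes\p_zP .
\end{gather*}
Here $\varphi,Q$ are functions, $P$ is tangent to $S$, and $\dive_S$ refers to a fixed analytic metric on $S$.

For a metric $\alpha^2dz^2+\tilde q_z$, let $\mathrm{II}$ be the second fundamental form of the level sets of $z$. Then
\[
\Scal=\Scal(\tilde q)-2\alpha^{-1}\Delta_{\tilde q}\alpha-2\alpha^{-1}\p_z\tr\mathrm{II}-(\tr\mathrm{II})^2-|\mathrm{II}|^2 .
\]
For $\alpha=e^{-\varphi}$ and $\tilde q=e^{2\varphi}q$, the terms $\Delta_q\varphi$ coming from the first two summands cancel. The only second derivative of $\varphi$ which remains is $-4e^{2\varphi}\p_z^2\varphi$. The only second derivatives of the unknowns in the divergence of $p^+$ are $\p_z^2Q\,\p_z+\p_z^2P$.

Write $P=\sum_iP^iZ_i$ and $\phi=(\varphi,P^1,P^2,P^3,Q)$. The constraints \eqref{constr} for $(g_0^+,p^+)$ then follow from a system
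\[
\p_z^2\phi=q(z,y,\phi,d\phi),\qquad q(z,y,0,0)=O(z^\infty),
\]
with $q$ admissible. This is the second equation of \eqref{model}, with $z$ as the time variable and with functions which do not depend on the transverse variable. The iteration in the proof of Theorem \ref{thmodel} preserves this independence. We obtain a $\Gv$ solution $\phi=O(z^\infty)$. The corrected data satisfy the vacuum constraints exactly near $S$, and their Taylor series on $S$ is unchanged.

\smallskip\noindent$\bullet$ \emph{Compatibility.} Keep the lapse and shift of $g$. By Lemma \ref{CK}, solve the vacuum evolution equations with the corrected data to infinite order at $t=0$. By the Bianchi identity the resulting metric $g'$ has $\Ric(g')=\Oi$. By uniqueness of formal solutions, $g'$ and $g$ have the same Taylor series on $S$. So $(g',\sigma)$ also satisfies \eqref{jun} and \eqref{mot} up to $\Oi$, and it is a formal development.

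Its data are therefore compatible. By Theorem \ref{th1} they have a development. By Proposition \ref{normal}, this development has the same $h,\overline K,\sigma$ as $(g',\sigma)$ up to $\Oi$.
\end{proof}

\appendix

\section{The proof of Lemmas \ref{calc} and \ref{energy}}\label{SA}

\begin{proof}[Proof of Lemma \ref{calc}]
Since $\lambda T\le1$, we have
\begin{gather*}
M_{n+1}\le eR(n+1)^2M_n,\qquad \int_0^t(n+1)M_n\,dt'\le\lambda^{-1}M_n(t),\\
M_kM_{n-k}\le e\binom nk^{-2}M_n .
\end{gather*}
The first two inequalities give (1).

For $|I|=n$, Leibniz' rule expresses $Z^I(cf)$ as a sum over the subwords of $I$, and there are $\binom nk$ subwords of length $k$. Under the assumption of (2), this gives
\[
|cf|_n\le CL\|f\|_j(n+1)^jM_n\sum_k2^{-k}\binom nk^{-1}.
\]
Subwords of a tangential word are tangential, so (2) follows.

For (3), the embedding $H^2(\Omega^\pm)\subset L^\infty$ gives
\[
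\|Z^Jf(t)\|_{L^\infty}\le C_*(k+1)^{j+4}\|f\|_jM_k(t)\qquad(|J|=k).
\]
In each term we use this bound for the factor with fewer derivatives. With $r=\min(k,n-k)$ we have $\binom nk\ge2^r$, and therefore
\[
|cf|_n\le C_*\|c\|_j\|f\|_0(n+1)^jM_n\sum_k(1+r)^4\binom nk^{-1}\le C_*\|c\|_j\|f\|_0(n+1)^jM_n .
\]

Next, $\p_t([Z^I,c]f)=[Z^I,\p_tc]f+[Z^I,c]\p_tf$. The first term is bounded as above, with $j=1$. In the second term, $k$ derivatives fall on $c$ and $n+1-k$ on $f$, where $1\le k\le n$. Put $r=\min(k,n+1-k)\ge1$. Then
\[
\binom{n+1}k=\frac{n+1}r\binom n{r-1}\ge\frac{n+1}r\,2^{r-1}.
\]
So the $L^2$ norm of the second term is at most
\[
C_*\|c\|_0\|f\|_0M_{n+1}\sum_{k=1}^n(1+r)^4\binom{n+1}k^{-1}\le C_*\|c\|_0\|f\|_0\frac{M_{n+1}}{n+1}.
\]
This proves (3). At most $\max(n,5)$ derivatives of $f$ were used, which gives the last assertion of the lemma.

Finally, (4) follows by applying (2) and (3) to each term of the power series of $\cN$.
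\end{proof}

\begin{proof}[Proof of Lemma \ref{energy}]
Use the index $0$ for $t$ and the indices $i,j$ for $\Omega$. Multiply \eqref{lin} by $\p_tw$ and integrate over $\Omega$. The contributions of $\Sigma$ cancel, since $\p_tw$ and the $z$-component of $A\,dw+F$ are continuous. We get
\begin{equation}\label{enid}
\begin{split}
\frac d{dt}\int_\Omega\Bigl(-\tfrac12A^{00}|\p_tw|^2&+\tfrac12A^{ij}\p_iw\,\p_jw+F^i\p_iw\Bigr)\\
&=\int_\Omega\Bigl(\tfrac12(\p_tA)(dw,dw)+(\p_tF)(dw)-f\,\p_tw\Bigr).
\end{split}
\end{equation}
Together with $\|F(t)\|_{L^2}\le\int_0^t\|\p_tF\|_{L^2}$ and Gronwall's inequality, this gives the estimate and uniqueness.

For existence, use Galerkin's method in $H_0^1(\Omega)$ with zero initial data. The approximations are smooth in $t$, are $\Oi$, and satisfy \eqref{enid}. Their $k$-th time derivatives solve the same problem with $F$ replaced by $\p_t^kF+[\p_t^k,A]dw$ and $f$ by $\p_t^kf$. The time derivative of this new $F$ contains $d\p_t^lw$ only for $l\le k$. By induction and Gronwall's inequality, we obtain a weak solution with $\p_t^kw\in L^\infty(0,T;H^1_0)$ and $\p_t^kw(0)=0$ for all $k$.

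For fixed $t$, the equation is an elliptic transmission problem:
\[
\p_i\bigl(A^{ij}\p_jw+A^{i0}\p_tw+F^i\bigr)=f-\p_t\bigl(A^{00}\p_tw+A^{0j}\p_jw+F^0\bigr).
\]
For such a problem with piecewise smooth coefficients, the $H^1_0$ solution is piecewise $H^{s+1}$ if the source under the divergence is piecewise $H^s$ and the right side is piecewise $H^{s-1}$, for any integer $s\ge1$ \cite[Chapter 4]{Mc}. Suppose that all $\p_t^kw$ are piecewise $H^s$, uniformly in $t$. Applying this result to the equation and its time derivatives, with induction on $k$, we find that they are all piecewise $H^{s+1}$. Hence $w$ is piecewise smooth.
\end{proof}

\section{The proof of Lemma \ref{CK}}\label{SB}

We adapt the classical method of majorants. Work in a chart. After adding the coordinates and the derivatives of $U$ as unknowns, we may assume that the system is
\[
\p_\tau U=\sum_ja_j(U)\,\p_{x_j}U,\qquad U|_{\tau=0}=U_0,
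\]
with $a_j$ and $U_0$ of class $\Gv$.

Let $\alpha$ be a multi-index in $(\tau,x)$ of length $n\ge1$. The formal derivative $\p^\alpha U(0,x)$ is a universal polynomial, with nonnegative coefficients, in the components of $(\p^\gamma a_j)(U_0(x))$ and $\p_x^\beta U_0(x)$, $|\beta|\ge1$. By induction on $n$, if a monomial contains $p$ factors $\p^{\beta_i}U_0$ and some factors $\p^{\gamma_l}a_j$, then
\[
\sum_{i=1}^p|\beta_i|=n,\qquad \sum_l|\gamma_l|=p-1 .
\]
It follows that
\[
\prod_i(|\beta_i|-1)!\ \prod_l|\gamma_l|!\le(n-1)!\,.
\]

Write the Gevrey bounds in the form
\[
|\p^\beta U_0|\le(|\beta|-1)!\cdot C^{|\beta|}|\beta|!,\qquad
|\p^\gamma a_j|\le|\gamma|!\cdot C^{|\gamma|+1}|\gamma|!\,.
\]
Then $|\p^\alpha U(0,x)|$ is at most $(n-1)!$ times the same polynomial evaluated at the analytic majorants $C^{|\beta|}|\beta|!$ and $C^{|\gamma|+1}|\gamma|!$. By the Cauchy--Kovalevskaya theorem, this value is at most $C_1^{n+1}n!$. Hence
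\[
|\p^\alpha U(0,x)|\le C_1^{n+1}n!^2 ,
\]
locally uniformly in $x$.

By Taylor's formula in $x$, these derivatives form a Whitney jet of Gevrey class 2 on each closed ball or half-ball in $\{\tau=0\}$. Bruna's extension theorem \cite{Br} states in particular that every such jet on a compact set is the jet of a $\Gv$ function. The formal solution does not depend on the chart, so a $\Gv$ partition of unity in $x$ completes the proof. \qed

\end{document}
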